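\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\bp}{\boldsymbol{\varphi}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bx}{\boldsymbol{\xi}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\cA}{\mathcal{A}}
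\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\gt}{\nabla_{\boldsymbol\tau}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Partial Regularity in Time, without Voigt Regularization,\\
for Three-dimensional Two-phase Flows\\ with Bulk-surface Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Abels--Garcke--Gr\"un model for two incompressible fluids of different densities in a smooth bounded domain in $\mathbb R^3$. The potentials are singular, the phase field obeys Cahn--Hilliard-type dynamic boundary conditions, and the velocity obeys a generalized Navier condition with an incompressible boundary flow. For this problem, regularity beyond the energy class was known only after adding a Voigt term to the stress. We remove that term. Every weak solution satisfying the energy inequality is quasi-strong and strictly separated from the pure phases outside a bounded, relatively closed set of times of Hausdorff dimension at most $11/12$. Such weak solutions exist globally as limits of Voigt solutions. For regular separated data they are unique for a short time, and the Voigt solutions converge at the rate $\sqrt\alpha$. The main tool is a fractional time regularity estimate for the singular Cahn--Hilliard subsystem that uses only the energy bounds of the velocity.

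\medskip\noindent
\textit{Keywords}: Two-phase flow, Navier--Stokes--Cahn--Hilliard system, dynamic boundary condition, unmatched densities, partial regularity, strict separation.

\smallskip\noindent
\textit{MSC 2020}: 35B65, 35K55, 35Q35, 76D03, 76T06.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Diffuse interface models describe two immiscible fluids by an order parameter $\varphi\in[-1,1]$. For fluids of densities $\rho_1,\rho_2>0$ in a domain $\Omega\subset\mathbb R^3$, the model of Abels, Garcke and Gr\"un \cite{AGG} is the case $\alpha=0$ of
\begin{subequations}\label{bulk}
\begin{align}
&\partial_t(\rho\vv)+\dv\big(\vv\otimes(\rho\vv+\mathbf J)\big)-\dv\mathbf T+\nabla p=\mu\nabla\varphi,\qquad \dv\vv=0,\\
&\partial_t\varphi+\vv\cdot\nabla\varphi=\Delta\mu,\qquad \mu=-\Delta\varphi+F'(\varphi).
\end{align}
\end{subequations}
Here $\vv$ is the velocity, $\DD\vv$ is its symmetric gradient, and
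\[
\rho=\frac{\rho_1+\rho_2}2+\rho'\varphi,\qquad \rho'=\frac{\rho_1-\rho_2}2,\qquad
\mathbf J=-\rho'\nabla\mu,\qquad \mathbf T=2\nu(\varphi)\DD\vv+2\alpha\DD\partial_t\vv .
\]
The derivative of the potential $F$ is singular at $\pm1$, as for the Flory--Huggins potential. Taking $\alpha>0$ gives the Voigt regularization.

With no-slip and homogeneous Neumann conditions, much is known for $\alpha=0$. Weak solutions were constructed in \cite{ADG} and local strong solutions in \cite{Gi}. Abels, Garcke and Giorgini \cite{AGiG} showed that the phase field of every weak solution regularizes at once and that the velocity becomes regular for large times; see \cite{Ab} for matched densities. These boundary conditions allow neither a dynamic contact angle nor an exchange of mass with the wall. Conditions that include such effects were proposed in \cite{QWS,GK}, and weak solutions with unmatched densities were obtained for those of \cite{QWS} in \cite{GGW}.

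We consider the conditions on $\Gamma=\partial\Omega$ studied by Knopf, Lv and Wu \cite{KLW}:
\begin{subequations}\label{bd}
\begin{align}
&\vv\cdot\nn=0,\qquad \dv_\Gamma\vv=0,\qquad
[\mathbf T\nn]_{\boldsymbol\tau}+\beta(\psi)\vv+\gt q=-\psi\gt\theta+\tfrac12(\mathbf J\cdot\nn)\vv,\\
&\partial_t\psi+\vv\cdot\gt\psi=\Delta_{\boldsymbol\tau}\theta-\partial_\nn\mu,\qquad
\theta=-\Delta_{\boldsymbol\tau}\psi+\partial_\nn\varphi+G'(\psi),\\
&\partial_\nn\varphi=\chi(K)(\psi-\varphi),\qquad \partial_\nn\mu=\chi(L)(\theta-\mu).
\end{align}
\end{subequations}
The functions $\psi$, $\theta$ and $q$ are the surface phase field, chemical potential and pressure. We set $\chi(r)=1/r$ and $\chi(+\infty)=0$, and take $K,L\in(0,+\infty]$. This is the whole range in which \cite{KLW} allows unmatched densities.

The authors of \cite{KLW} identify regularity beyond weak solutions as the main difficulty for $\alpha=0$. For $\alpha>0$ they construct global \emph{quasi-strong} solutions, with $\partial_t\vv\in L^2_tH^1_x$. Their argument uses the trace of $\partial_t\vv$, which only the Voigt term controls. In the related model of \cite{KS}, a surface viscosity controls a tangential derivative of the boundary velocity. For \eqref{bulk}--\eqref{bd} with $\alpha=0$ neither is available, and the boundary velocity lies only in $L^2_tH^{1/2}(\Gamma)\cap L^4_tL^2(\Gamma)$. Moreover, separation from the pure phases at all positive times is not known in three dimensions for logarithmic potentials, even without flow (see \cite{KS2}).

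\medskip\noindent\textbf{Goals and main ideas.}
We prove a structure theorem of the type of Leray \cite{Le} and Scheffer \cite{Sch} for the unregularized problem (Theorem~\ref{main}). It holds for every weak solution satisfying the energy inequality, with no restriction on the size of the data or the density ratio. To our knowledge, it is the first regularity result for \eqref{bulk}--\eqref{bd} with $\alpha=0$ in three dimensions. The proof has three ingredients.

\begin{enumerate}[label=(\arabic*)]
\item \emph{Fractional regularity from convexity.} The Cahn--Hilliard subsystem cannot be differentiated in time when the velocity is this rough. Instead, we compare the increment $E(t+h)-E(t)$ of the free energy with $hE'(t)$. This way of gaining fractional time regularity goes back to Savar\'e's work on evolution inequalities \cite{Sa}. Here the transport term is handled by a cancellation with the singular potentials, and an iteration gives almost $1/6$ of a time derivative of the chemical potentials in $H^1$.

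\item \emph{Separation outside a small set of times.} Passing from $H^1$ to $L^\infty$ costs $1/8$ of a time derivative. The remaining $1/24$ shows that separation can fail only on a set of times of dimension at most $1-2/24$.

\item \emph{Estimates uniform in $\alpha$.} Near a separated state we recover the trace of $\partial_t\vv$ from the viscosity, by time-weighted estimates in the spirit of Heywood \cite{He}. No $H^2$ theory for the Stokes problem with the conditions \eqref{bd} is needed. A relative energy argument transfers these estimates to every weak solution.
\end{enumerate}

\noindent\textbf{Plan of this paper.}
Section~\ref{pre} contains the setting and the main results. Section~\ref{frac} treats the phase field of a weak solution. Section~\ref{local} deals with the limit $\alpha\to0$ and with uniqueness, and Section~\ref{proof} completes the proof of the structure theorem. Appendix~\ref{app} studies the convective Cahn--Hilliard subsystem near separated states.

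\section{Preliminaries and Main Results}\label{pre}

\subsection{Preliminaries}

Throughout, $\Omega\subset\mathbb R^3$ is a bounded domain with smooth connected boundary. Let $\cL^p=L^p(\Omega)\times L^p(\Gamma)$ and $\cH^s=H^s(\Omega)\times H^s(\Gamma)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $\cL^2$, and also for those of $\mathbf L^2(\Omega)$. The norms of $\cH^s$ and of its dual $\cH^{-s}$ are $\|\cdot\|_s$ and $\|\cdot\|_{-s}$. Products of pairs are taken componentwise. We set
\[
\bp=(\varphi,\psi),\qquad \bmu=(\mu,\theta),\qquad \ff(\bp)=(f(\varphi),g(\psi)),\qquad f=F',\quad g=G'.
\]

For $r\in\{K,L\}$ let $\cA_r$ be the self-adjoint operator on $\cL^2$ given by the form
\[
a_r(\bx,\bz)=\int_\Omega\nabla\xi\cdot\nabla\zeta\dd x+\int_\Gamma\gt\xi_\Gamma\cdot\gt\zeta_\Gamma\dd S+\chi(r)\int_\Gamma(\xi-\xi_\Gamma)(\zeta-\zeta_\Gamma)\dd S
\]
on $\cH^1$, and let $|\bx|_r=a_r(\bx,\bx)^{1/2}$. By elliptic regularity (see \cite{KL}), $D(\cA_r)\subset\cH^2$ and the graph norm is equivalent to $\|\cdot\|_2$. By interpolation, $D(\cA_r^{s/2})=\cH^s$ for $0\le s\le1$. We denote by $\Pi$ the orthogonal projection onto $\ker\cA_L$, which consists of constant pairs.

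The velocity space is
\[
\VV=\{\vv\in\mathbf H^1(\Omega):\ \dv\vv=0,\ \vv\cdot\nn=0,\ \dv_\Gamma(\vv|_\Gamma)=0\}.
\]
The subspace $\mathcal D$ of fields smooth on $\overline\Omega$ is dense in $\VV$. Indeed, one regularizes the trace by the Hodge heat flow on $\Gamma$, extends it by the Stokes--Dirichlet problem, and uses the density of compactly supported solenoidal fields for the remainder. We write $\jj=\rho\vv+\mathbf J$, with $\jj\cdot\nn=-\rho'\chi(L)(\theta-\mu)$, and define
\begin{align*}
\bb(\vv,\bx)&=(\vv\cdot\nabla\xi,\ \vv\cdot\gt\xi_\Gamma),\\
d_{\bp}(\vv,\zz)&=\int_\Omega2\nu(\varphi)\DD\vv:\DD\zz\dd x+\int_\Gamma\beta(\psi)\vv\cdot\zz\dd S,\\
N(\jj;\vv,\zz)&=\int_\Omega(\jj\cdot\nabla)\vv\cdot\zz\dd x-\frac12\int_\Gamma(\jj\cdot\nn)\vv\cdot\zz\dd S .
\end{align*}
The quantity $|\zz|_*=\|\zz\|^{1/2}\|\zz\|_\VV^{1/2}$ controls the norms of $\zz$ in $L^3(\Omega)$ and $L^2(\Gamma)$. The norm of $H^{5/6}(\Omega)$ controls those of $L^3(\Omega)$ and $L^3(\Gamma)$. Together with the Sobolev product rules, this gives, for $0\le\vartheta<1/2$,
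\begin{gather}
\|\bb(\vv,\bx)\|_\vartheta\le C\|\vv\|_\VV\|\bx\|_2,\qquad
\|\bb(\vv,\bx)\|\le C\|\vv\|_{\mathbf H^{5/6}}\|\bx\|_2,\label{b1}\\
\|\bb(\vv,\bx)\|_{-1}\le C|\vv|_*\|\bx\|_{\cL^\infty},\qquad
|(\bb(\zz,\bx),\bpi)|\le C|\zz|_*\|\bx\|_1\|\bpi\|_2,\label{b2}\\
|N(\jj;\vv,\zz)|\le C\big(\|\jj\|_{L^6(\Omega)}+\|\jj\cdot\nn\|_{L^4(\Gamma)}\big)\|\vv\|_\VV|\zz|_* .\label{N1}
\end{gather}

We use the following embedding for functions $w$ of time with values in a Banach space \cite{Si}. Let $\delta_hw=w(\cdot+h)-w$, and suppose that locally $w\in L^2$ and $\|\delta_hw\|_{L^2}\le Ch^s$, where $0<s<1$. Then, locally,
\begin{equation}\label{nik}
w\in L^p\quad\text{and}\quad\|\delta_hw\|_{L^p}\le Ch^{s-\frac12+\frac1p}
\qquad\text{if }2\le p<\infty\text{ and }s-\tfrac12+\tfrac1p>0 .
\end{equation}

\subsection{Main results}

Our assumptions are those of \cite{KLW}, with more smoothness in the interior of $(-1,1)$.

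\begin{enumerate}[label=\textbf{(A\arabic*)},leftmargin=*]
\item $\nu,\beta\in C^1(\mathbb R)$ are bounded above and below by positive constants.
\item $F=F_0+F_1$, where $F_1\in C^2(\mathbb R)$ has a Lipschitz derivative and $F_0\in C([-1,1])\cap C^2(-1,1)$ is strongly convex. With $f_0=F_0'$, we have $F_0(0)=f_0(0)=0$, and $f_0(r)\to\pm\infty$, $f_0'(r)\to+\infty$ as $r\to\pm1$. The same holds for $G=G_0+G_1$ and $g_0=G_0'$. Moreover, $F,G\in C^4(-1,1)$.
\item $|f_0|\le C(1+|g_0|)$ on $(-1,1)$.
\end{enumerate}
These hold if $F$ and $G$ are Flory--Huggins potentials. By Korn's inequality, $d_{\bp}(\vv,\vv)$ is equivalent to $\|\vv\|_\VV^2$. The free energy and the total energy are
\[
E(\bp)=\frac12|\bp|_K^2+\int_\Omega F(\varphi)\dd x+\int_\Gamma G(\psi)\dd S,\qquad
E_{\rm tot}=\frac12(\rho\vv,\vv)+\alpha\|\DD\vv\|^2+E(\bp).
\]

\begin{definition}\label{weak}
Let $\alpha=0$. A triple $(\vv,\bp,\bmu)$ is a \emph{weak solution} if the following hold.
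\begin{enumerate}[label=(\roman*)]
\item $\vv\in C_w([0,\infty);\mathbf L^2)\cap L^2(0,\infty;\VV)$ and $\bp\in C_w([0,\infty);\cH^1)$. On bounded intervals, $\bp\in L^2(D(\cA_K))\cap H^1(\cH^{-1})$ and $\bmu\in L^2(\cH^1)$. The components of $\Pi\bp(0)$, and almost everywhere those of $\bp$, lie in $(-1,1)$.
\item For almost all $t$,
\begin{equation}\label{CH}
\partial_t\bp+\bb(\vv,\bp)+\cA_L\bmu=0\ \text{ in }\cH^{-1},\qquad \bmu=\cA_K\bp+\ff(\bp)\ \text{ in }\cL^2 .
\end{equation}
For all $\zz\in\mathcal D$, in the sense of distributions,
\begin{equation}\label{NSw}
\ddt(\rho\vv,\zz)-N(\jj;\zz,\vv)+d_{\bp}(\vv,\zz)=(\bb(\zz,\bp),\bmu).
\end{equation}
\item For $s=0$, for almost all $s>0$, and for all $t\ge s$,
\begin{equation}\label{EI}
E_{\rm tot}(t)+\int_s^t\big(d_{\bp}(\vv,\vv)+|\bmu|_L^2\big)\dd\tau\le E_{\rm tot}(s).
\end{equation}
\end{enumerate}
A solution is \emph{separated} on a compact interval $I$ if
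\[
\sup_I\|\bp\|_{\cL^\infty}<1,\qquad \bp\in L^\infty(I;D(\cA_K))\cap H^1(I;\cL^2),\qquad \bmu\in L^2(I;D(\cA_L)).
\]
It is \emph{regular} on $I$ if, in addition,
\[
\vv\in H^1(I;\VV),\qquad \bp\in W^{1,\infty}(I;\cH^2),\qquad \bmu\in H^1(I;\cH^2).
\]
\end{definition}

A regular solution has all the regularity of a quasi-strong solution in \cite[Definition~2.1]{KLW} and satisfies \eqref{EI} with equality on $I$. Given a weak solution, let $\mathcal O$ be the set of times $t>0$ in a neighborhood of which it is separated, and $\mathcal R\subset\mathcal O$ the set of those in a neighborhood of which it is regular. Both sets are open.

\begin{theorem}[Partial regularity in time]\label{main}
Assume \textnormal{(A1)--(A3)}, and let $K,L\in(0,+\infty]$ and $\rho_1,\rho_2>0$. Every weak solution has the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The set $(0,\infty)\setminus\mathcal O$ has Hausdorff dimension at most $11/12$.
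\item The set $\mathcal O\setminus\mathcal R$ has zero $\frac12$-dimensional Hausdorff measure.
\item There are $T_*,\delta_*>0$ such that $(T_*,\infty)\subset\mathcal R$ and $\|\bp(t)\|_{\cL^\infty}\le1-\delta_*$ for $t>T_*$.
\end{enumerate}
In particular, the set of singular times $(0,\infty)\setminus\mathcal R$ is bounded and has dimension at most $11/12$.
\end{theorem}

We call $(\vv_0,\bp_0)$ \emph{admissible} if $\vv_0\in\VV$, $\bp_0\in D(\cA_K)$, $\|\bp_0\|_{\cL^\infty}\le1$, the components of $\Pi\bp_0$ lie in $(-1,1)$, and $\bmu_0:=\cA_K\bp_0+\ff(\bp_0)\in\cH^1$. For $\alpha\in(0,1]$, choose $\vv_0^\alpha\in\mathcal D$ with $\|\vv_0^\alpha-\vv_0\|_\VV\le\sqrt\alpha$. By \cite[Theorem~2.1]{KLW}, there is a solution $(\vv^\alpha,\bp^\alpha,\bmu^\alpha)$ on $[0,1/\alpha]$ with data $(\vv_0^\alpha,\bp_0)$, which we call a \emph{Voigt solution}. It has the regularity
\[
\vv^\alpha\in H^1(\VV),\qquad \bp^\alpha\in L^\infty(D(\cA_K))\cap H^1(\cH^1),\qquad \bmu^\alpha\in L^\infty(\cH^1)\cap L^2(D(\cA_L)),
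\]
and it satisfies \eqref{CH}, equality in \eqref{EI}, and
\begin{equation}\label{NSs}
(\rho\partial_t\vv,\zz)+2\alpha(\DD\partial_t\vv,\DD\zz)+N(\jj;\vv,\zz)+d_{\bp}(\vv,\zz)=(\bb(\zz,\bp),\bmu)\qquad\text{for all }\zz\in\VV .
\end{equation}

\begin{theorem}[Removal of the Voigt term]\label{limit}
Under the assumptions of Theorem~\ref{main}, let $(\vv_0,\bp_0)$ be admissible.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Along a sequence $\alpha\to0$, the Voigt solutions converge to a weak solution with data $(\vv_0,\bp_0)$.
\item If $\|\bp_0\|_{\cL^\infty}<1$, there is $T_0>0$ such that all weak solutions with these data coincide on $[0,T_0]$ and are regular on every compact subinterval of $(0,T_0]$. For small $\alpha$,
\[
\sup_{[0,T_0]}\big(\|\vv^\alpha-\vv\|^2+\|\bp^\alpha-\bp\|_2^2\big)+\int_0^{T_0}\big(\|\vv^\alpha-\vv\|_\VV^2+\|\bmu^\alpha-\bmu\|_2^2\big)\dd t\le C\alpha .
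\]
\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove that there are no singular times. If $F=G$ and $\varphi=\psi$ is constant, the problem reduces to the three-dimensional Navier--Stokes equations with a slip condition, and Theorem~\ref{main}(ii) then gives the classical exponent $1/2$. We do not claim that $11/12$ is optimal. The cases $K=0$ and $L=0$, and the boundary conditions of \cite{QWS,GK}, are not covered.
\end{remark}

\section{Fractional Time Regularity and Separation}\label{frac}

In this section $(\vv,\bp,\bmu)$ is a weak solution. Note that $\Pi\bp$ is constant in time, that $\|\bp\|_1$ is bounded, and that
\begin{equation}\label{vint}
\vv\in L^2(\VV)\cap L^{12/5}(\mathbf H^{5/6}),\qquad |\vv|_*\in L^4 .
\end{equation}
Since $E$ is convex up to a quadratic term, the chain rule \cite[Lemme~3.3]{Br}, applied in $\cH^{-1}$, shows that $E(\bp)$ is locally absolutely continuous with
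\begin{equation}\label{chain}
\ddt E(\bp)=\langle\partial_t\bp,\bmu\rangle=-|\bmu|_L^2-(\bb(\vv,\bp),\bmu).
\end{equation}

\subsection{Elliptic estimates}

Estimates of the following kind are standard; compare \cite{MZ,KS2}.

\begin{lemma}\label{ell}
Let $\bp\in D(\cA_K)$ have components in $(-1,1)$ almost everywhere, and let $\bmu=\cA_K\bp+\ff(\bp)\in\cH^1$. With $C$ depending on $\Pi\bp$ and on a bound for $\|\bp\|_1$,
\begin{equation}\label{ellest}
\|\bmu\|_1\le C(1+|\bmu|_L),\qquad \|\ff(\bp)\|_{\cL^6}+\|\bp\|_2^2\le C(1+\|\bmu\|_1).
\end{equation}
For each $M$ there is $\delta>0$ such that $\|\bmu\|_{\cL^\infty}\le M$ implies $\|\bp\|_{\cL^\infty}\le1-\delta$.
\end{lemma}

\begin{proof}
Test the equation with $\bp-\Pi\bp$. The inequality $c|f_0(r)|\le f_0(r)(r-r_0)+C$, valid for $r_0\in(-1,1)$ \cite{MZ}, and its analogue for $g_0$ give $\|\ff(\bp)\|_{\cL^1}\le C(1+|\bmu|_L)$. Testing with constant pairs then bounds $\Pi\bmu$. This proves the first estimate.

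In the next tests, $f_0$ and $g_0$ are first truncated. Since $|\partial_\nn\varphi|\le2\chi(K)$, testing the surface equation with $g_0(\psi)^5$ gives $\|g_0(\psi)\|_{L^6(\Gamma)}\le C(1+\|\bmu\|_1)$. Next test the bulk equation with $f_0(\varphi)^5$. By monotonicity and (A3), the integrand of the boundary term satisfies
\[
(\varphi-\psi)f_0(\varphi)^5\ge(\varphi-\psi)f_0(\psi)^5\ge-C(1+|g_0(\psi)|^5).
\]
This yields the $\cL^6$ bound. In the same way, $(\ff(\bp),\cA_K\bp)\ge-C(1+\|g_0(\psi)\|_{L^1(\Gamma)})$. Hence
\[
\|\cA_K\bp\|^2=a_K(\bmu,\bp)-(\ff(\bp),\cA_K\bp)\le C(1+\|\bmu\|_1).
\]

Finally, choose $k\in(0,1)$ with $f,g>M$ on $(k,1)$ and test with $(\bp-k)^+$. Since $a_K(\bp,(\bp-k)^+)\ge0$, we get $\bp\le k$. The lower bound is analogous.
\end{proof}

\subsection{The fractional estimate}

\begin{proposition}\label{nikprop}
For every $\sigma\in[0,1/6)$ and every compact interval $I\subset(0,\infty)$, there is $C$ such that for $0<h\le1$,
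\begin{equation}\label{P}\tag{$P_\sigma$}
\int_I|\delta_h\bmu|_L^2\dd t\le Ch^{2\sigma},\qquad \int_I\|\delta_h\bp\|_1^2\dd t\le Ch^{1+2\sigma}.
\end{equation}
\end{proposition}

\begin{proof}
Let $0\le\eta\in C_c^\infty(0,\infty)$ equal $1$ near $I$, and write $\bb=\bb(\vv,\bp)$. It suffices to consider small $h$.

\smallskip\noindent\textbf{\itshape Step 1: The basic inequality.}
By (A2), for almost all $t$,
\[
\delta_hE(\bp)\ge(\bmu,\delta_h\bp)+\tfrac12|\delta_h\bp|_K^2-C\|\delta_h\bp\|^2 .
\]
Subtract $h$ times the first identity in \eqref{chain}, multiply by $\eta$ and integrate. Since $E(\bp)$ is bounded,
\[
\int\eta\Big(\delta_hE(\bp)-h\ddt E(\bp)\Big)\dd t=\int\big(\eta(t-h)-\eta(t)+h\eta'(t)\big)E(\bp)\dd t=O(h^2).
\]
Also $\|\delta_h\bp\|^2\le\varepsilon\|\delta_h\bp\|_1^2+C_\varepsilon\|\delta_h\bp\|_{-1}^2$ and $\int\eta\|\delta_h\bp\|_{-1}^2\dd t\le Ch^2$. We obtain
\begin{equation}\label{s1}
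\int\eta\,\langle\delta_h\bp-h\partial_t\bp,\bmu\rangle\dd t+c\int\eta\,\|\delta_h\bp\|_1^2\dd t\le Ch^2 .
\end{equation}
Now $\delta_h\bp-h\partial_t\bp=\int_0^h\delta_s\partial_t\bp\dd s$. By \eqref{CH},
\begin{align*}
\langle\delta_s\partial_t\bp,\bmu\rangle
&=-a_L(\delta_s\bmu,\bmu)-(\delta_s\bb,\bmu)\\
&=\tfrac12|\delta_s\bmu|_L^2+\big(\bb(t+s),\delta_s\bmu\big)-\delta_s\Big[\tfrac12|\bmu|_L^2+(\bb,\bmu)\Big].
\end{align*}
The expression in square brackets is locally integrable. Moving $\delta_s$ onto $\eta$ shows that it contributes $O(s)$. Thus \eqref{s1} becomes
\begin{equation}\label{basic}
\int_0^h\!\!\int\eta\,|\delta_s\bmu|_L^2\dd t\dd s+\int\eta\,\|\delta_h\bp\|_1^2\dd t\le Ch^2+C\int_0^h|B_s|\dd s,
\qquad B_s:=\int\eta\,\big(\bb(t+s),\delta_s\bmu\big)\dd t .
\end{equation}
Average the inequality $|\delta_h\bmu(t)|_L^2\le2|\delta_s\bmu(t)|_L^2+2|\delta_{h-s}\bmu(t+s)|_L^2$ over $s\in(0,h)$. It follows that a bound $|B_s|\le Cs^{2\sigma}$ with $\sigma\le1/2$ implies \eqref{P}. By \eqref{b2}, $B_s$ is bounded, so $(P_0)$ holds.

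\smallskip\noindent\textbf{\itshape Step 2: A cancellation.}
Let $\vv^+=\vv(t+s)$ and $\bp^+=\bp(t+s)$. Since $\vv^+$ is divergence free both in $\Omega$ and on $\Gamma$,
\[
(\bb(\vv^+,\bp),\ff(\bp))=\int_\Omega\vv^+\cdot\nabla F(\varphi)\dd x+\int_\Gamma\vv^+\cdot\gt G(\psi)\dd S=0,
\]
and the same holds with $\bp^+$ in place of $\bp$. These integrals converge by \eqref{ellest}. Therefore
\[
\big(\bb(t+s),\delta_s\bmu\big)=\big(\bb(\vv^+,\bp^+),\cA_K\delta_s\bp\big)-\big(\bb(\vv^+,\delta_s\bp),\ff(\bp)\big)=:B^1+B^2 .
\]
No difference of the singular terms remains. For $0<\vartheta<1/2$, \eqref{b1} and interpolation give
\begin{align*}
|B^1|&\le C\|\vv^+\|_\VV\,\|\bp^+\|_2\,\|\delta_s\bp\|_2^{1-\vartheta}\,\|\delta_s\bp\|_1^{\vartheta},\\
|B^2|&\le C\|\vv^+\|_{\mathbf H^{5/6}}\,\|\ff(\bp)\|_{\cL^6}\,\|\delta_s\bp\|_1 .
\end{align*}

\smallskip\noindent\textbf{\itshape Step 3: Iteration.}
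Suppose that \eqref{P} holds on all compact intervals for some $\sigma\in[0,1/6)$. Take $p=2$ if $\sigma=0$, and otherwise take $1/p$ slightly larger than $1/2-\sigma$. By \eqref{nik} and \eqref{ellest}, locally in time,
\[
\ff(\bp)\in L^p(\cL^6),\qquad \bp\in L^{2p}(\cH^2),\qquad \|\delta_s\bp\|_{L^r(\cH^1)}\le Cs^{\sigma+1/r}\quad(2\le r<\infty).
\]
We apply H\"older's inequality in time, using \eqref{vint}.

For $B^1$, choose $r$ by $\frac12+\frac{2-\vartheta}{2p}+\frac\vartheta r=1$. The resulting power of $s$ is $\vartheta(\sigma+\frac1r)$. As $\vartheta\to\frac12$ and $\frac1p\to\frac12-\sigma$, we have $\frac1r\to\frac14+\frac32\sigma\in(0,\frac12)$, and the power tends to $\frac18+\frac54\sigma$.

For $B^2$, choose $r$ by $\frac5{12}+\frac1p+\frac1r=1$. Then $\frac1r\to\frac1{12}+\sigma\in(0,\frac12)$, and the power of $s$ tends to $\frac1{12}+2\sigma$.

By Step 1, $(P_{\sigma'})$ holds for every
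\[
0\le\sigma'<\min\Big\{\frac1{16}+\frac58\sigma,\ \frac1{24}+\sigma\Big\}.
\]
The right-hand side is continuous in $\sigma$ and exceeds $\sigma$ for $\sigma<1/6$. So the supremum of the exponents for which \eqref{P} holds is at least $1/6$.
\end{proof}

\subsection{The set of separated times}

\begin{lemma}\label{Xi}
Let $\Xi(t)=\|\bmu(t)-\Pi\bmu(t)\|_{\cL^\infty}+|\bmu(t)|_L$. For $0<\varepsilon<1/24$ and compact $I\subset(0,\infty)$, we have $\Xi\in L^2(I)$ and $\|\delta_h\Xi\|_{L^2(I)}\le Ch^\varepsilon$.
\end{lemma}

\begin{proof}
Let $\sigma=\varepsilon+1/8<1/6$. Let $\Pi_k$, $k\in\mathbb Z$, be the spectral projection of $\cA_L$ for $[2^k,2^{k+1})$. The spectrum is discrete, so $\Pi_k=0$ for all but finitely many $k<0$. Those finitely many terms are controlled by $|\cdot|_L$, and we consider $k\ge0$. All time norms below are local.

By \eqref{b1}, \eqref{b2} and \eqref{ellest}, $\bb\in L^{4/3}(\cH^{1/3})\cap L^4(\cH^{-1})$. Since
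\[
\|\Pi_k\bb\|\le C\big(2^{-k/6}\|\bb\|_{1/3}\big)^{1/2}\big(2^{k/2}\|\bb\|_{-1}\big)^{1/2},
\]
we get $\|\Pi_k\bb\|_{L^2(\cL^2)}\le C2^{k/6}$. Let $\bmu_h$ and $\bb_h$ be the averages of $\bmu$ and $\bb$ over $(t,t+h)$. Then $\cA_L\bmu_h=-h^{-1}\delta_h\bp-\bb_h$. Splitting $\bmu=(\bmu-\bmu_h)+\bmu_h$ and using \eqref{P}, we find
\[
\|\Pi_k\bmu\|_{L^2(\cL^2)}\le C\big(2^{-k/2}h^\sigma+2^{-3k/2}h^{\sigma-1/2}+2^{-5k/6}\big).
\]
With $h=4^{-k}$ this is at most $C2^{-k/2}4^{-k\sigma}$, because $\frac12+2\sigma<\frac56$. Combining this with \eqref{P} gives
\[
\|\delta_h\Pi_k\bmu\|_{L^2(\cL^2)}\le C2^{-k/2}\min\{h,4^{-k}\}^\sigma .
\]
By Agmon's inequality, $\|\Pi_k\bz\|_{\cL^\infty}\le C2^{3k/4}\|\Pi_k\bz\|$. Since $\sigma>1/8$, we conclude that $\bmu-\Pi\bmu\in L^2(\cL^\infty)$ and
\[
\|\delta_h(\bmu-\Pi\bmu)\|_{L^2(\cL^\infty)}\le Ch^\sigma+C\sum_{k\ge0}2^{k/4}\min\{h,4^{-k}\}^\sigma\le Ch^{\sigma-1/8}.
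\]
The term $|\bmu|_L$ is covered by \eqref{P}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textnormal{(i)}]
Let $t_*>0$, and suppose that the averages of $\Xi$ over $(t_*-2^{-k},t_*)$ are bounded as $k\to\infty$. Then there are times $t_n\uparrow t_*$ at which \eqref{CH} holds and $\Xi(t_n)$ is bounded. By Lemma~\ref{ell}, $\|\bp(t_n)\|_2\le R$ and $\|\bp(t_n)\|_{\cL^\infty}\le1-2\delta$, with $R$ and $\delta$ independent of $n$. By Lemma~\ref{persist}, the solution is separated on $[t_n,t_n+T_1]$, with $T_1$ independent of $n$. Hence $t_*\in\mathcal O$.

It remains to estimate the set where the averages are unbounded. Fix a compact interval $I\subset(0,\infty)$ and $\varepsilon<1/24$. For a dyadic interval $J$ of small length $2^{-k}$ that meets $I$, let $J^*$ be the concentric interval five times as long, and set
\[
\omega(J)=|J^*|^{-2}\int_{J^*}\int_{J^*}|\Xi(s)-\Xi(s')|^2\dd s\dd s' .
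\]
By Lemma~\ref{Xi}, $\sum_{|J|=2^{-k}}\omega(J)\le C2^{k(1-2\varepsilon)}$. Call $J$ \emph{bad} if $\omega(J)>k^{-4}$. There are at most $Ck^42^{k(1-2\varepsilon)}$ bad intervals of length $2^{-k}$. The points lying in infinitely many bad intervals therefore form a set of dimension at most $1-2\varepsilon$.

For any other $t_*\in I$, the averages over $(t_*-2^{-k},t_*)$ and $(t_*-2^{-k-1},t_*)$ differ by at most $Ck^{-2}$ for large $k$. They are thus bounded, and $t_*\in\mathcal O$. Let $\varepsilon\uparrow1/24$.
\end{proof}

\section{The Limit $\alpha\to0$ and Uniqueness}\label{local}

For $\bpi\in\cH^1$ and $T>0$ define
\begin{equation}\label{kT}
k_T(\bpi)=\inf_{\bz\in D(\cA_L)}\big\{\|\bpi-\bz\|_1^2+T^{1/2}\|\bz\|_2^2\big\}.
\end{equation}
Since $D(\cA_L)$ is dense in $\cH^1$, we have $k_T(\bpi)\to0$ as $T\to0$. Whenever $\rho_t\in L^2(\Omega)$ and $\bmu\in D(\cA_L)$, the identity $\rho_t+\dv\jj=0$ gives
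\begin{equation}\label{skew}
N(\jj;\vv,\zz)+N(\jj;\zz,\vv)=(\rho_t\vv,\zz)\qquad\text{for }\vv,\zz\in\VV .
\end{equation}

\subsection{Uniform estimates for the Voigt solutions}

\begin{proposition}\label{unif}
For $R\ge1$ and $\delta\in(0,1/2)$ there are $c\in(0,1]$ and $C$ with the following property. Let $(\vv_0,\bp_0)$ be admissible, with $\|\vv_0\|+\|\bp_0\|_2\le R$ and $\|\bp_0\|_{\cL^\infty}\le1-2\delta$. Suppose that
\begin{equation}\label{life}
T^{1/2}(1+\|\vv_0\|_\VV^2)\le c,\qquad k_T(\bmu_0)\le1 .
\end{equation}
Then, for $\alpha\le(1+\|\vv_0\|_\VV^2)^{-1}$, the Voigt solutions satisfy \eqref{pers} on $[0,T]$, and
\begin{gather}
\sup_{(0,T)}t^{3/2}\|\bp_t\|_2^2+\int_0^T\Lambda\dd t\le C,\qquad
\Lambda:=t^{-1/2}\|\bmu\|_2^2+t^{3/2}\|\bmu_t\|_2^2,\label{u1}\\
\sup_{(0,T)}\|\vv\|_\VV^2+\int_0^T\big(\|\vv_t\|^2+\alpha\|\DD\vv_t\|^2+t\|\vv_t\|_\VV^2\big)\dd t\le C(1+\|\vv_0\|_\VV^2).\label{u2}
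\end{gather}
\end{proposition}

\begin{proof}
We omit the superscript $\alpha$. All constants depend only on $R$, $\delta$ and the fixed coefficients. The energy equality and Lemma~\ref{persist} give \eqref{pers} on $[0,T]$ if $c$ is small. In particular, $\bp$ takes values where $\ff$ is $C^3$ with uniform bounds. Let $T'\in(0,T]$ be maximal such that
\begin{equation}\label{boot}
\int_0^{T'}\big(t^{-1/2}\|\vv\|_\VV^2+t^{3/2}\|\vv_t\|_\VV^2\big)\dd t\le1 .
\end{equation}

\smallskip\noindent\textbf{\itshape Estimates for the phase field.}
Apply Lemma~\ref{lin} with $\gamma=1/2$, $\bx=\bp-\bp_0$, $\bpi=\bmu$ and $\mathbf h=-\bb(\vv,\bp_0)$; see Remark~\ref{qrem}. By \eqref{life} and \eqref{boot},
\begin{equation}\label{w1}
\int_0^{T'}t^{-1/2}\big(\|\bmu\|_2^2+\|\bp_t\|^2\big)\dd t\le C .
\end{equation}
For $\lambda\in(1/2,1)$, the dilation quotients
\[
\bx=\frac{\bp(t)-\bp(\lambda t)}{1-\lambda},\qquad \bpi=\frac{\bmu(t)-\bmu(\lambda t)}{1-\lambda}
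\]
satisfy \eqref{linsys} with $\bpi_0=0$ and
\[
\mathbf h=\bp_t(\lambda t)-\bb\Big(\frac{\vv(t)-\vv(\lambda t)}{1-\lambda},\bp(\lambda t)\Big).
\]
By \eqref{b1}, \eqref{boot}, \eqref{w1} and Minkowski's inequality, $\int_0^{T'}t^{-1/2}\|\mathbf h\|^2\dd t\le C$. Apply Lemma~\ref{lin} and let $\lambda\uparrow1$, so that $\bx\to t\bp_t$ and $\bpi\to t\bmu_t$. This gives \eqref{u1} on $(0,T')$. In particular, $\|\bp_t\|_{\cL^\infty}\le Ct^{-3/4}$.

\smallskip\noindent\textbf{\itshape Estimates for the velocity.}
Set
\[
Y=d_{\bp}(\vv,\vv),\qquad Z=(\rho\vv_t,\vv_t)+2\alpha\|\DD\vv_t\|^2,\qquad W=\|\vv_t\|_\VV^2,
\]
so that $|\vv_t|_*\le Ct^{-1/4}Z^{1/4}(tW)^{1/4}$. Let $\dot d$ be the form obtained by differentiating the coefficients of $d_{\bp}$ in time. Then $|\dot d(\vv,\zz)|\le Ct^{-3/4}Y^{1/2}\|\zz\|_\VV$. Taking $\zz=\vv_t$ in \eqref{NSs} and using \eqref{b2} and \eqref{N1}, we get
\[
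Z+\tfrac12Y'\le Ct^{-3/4}Y+C\big(Y^{1/2}+\|\bmu\|_2\big)(1+Y^{1/2})|\vv_t|_* .
\]
By Young's inequality, for every $\varepsilon>0$,
\begin{equation}\label{Y}
Y'+Z\le\varepsilon\,tW+C_\varepsilon\big(t^{-3/4}+t^{-1/2}Y+\Lambda\big)(1+Y).
\end{equation}

Since $\alpha>0$, the form acting on $\vv_t$ in \eqref{NSs} is coercive on $\VV$. It is locally Lipschitz on $(0,T']$, and by \eqref{u1} the other terms lie in $H^1_{\rm loc}((0,T'];\VV')$. Hence $\vv_{tt}\in L^2_{\rm loc}((0,T'];\VV)$. Differentiate \eqref{NSs}, take $\zz=\vv_t$ and use \eqref{skew}:
\[
\tfrac12Z'+d_{\bp}(\vv_t,\vv_t)=-(\rho_t\vv_t,\vv_t)-N(\jj_t;\vv,\vv_t)-\dot d(\vv,\vv_t)+(\bb(\vv_t,\bp_t),\bmu)+(\bb(\vv_t,\bp),\bmu_t).
\]
Here $\jj_t=\rho\vv_t+\rho_t\vv+\mathbf J_t$. So the right-hand side is at most
\begin{align*}
&Ct^{-3/4}\big(Z+Y^{1/2}W^{1/2}\big)
+C\big(W^{1/2}+t^{-3/4}Y^{1/2}+\|\bmu_t\|_2\big)Y^{1/2}|\vv_t|_*\\
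&\qquad+C\big(t^{-3/4}\|\bmu\|_2+\|\bmu_t\|_2\big)|\vv_t|_* .
\end{align*}
Multiplying by $t$ and using Young's inequality, we obtain, for some $c_0>0$,
\begin{equation}\label{Z}
(tZ)'+c_0\,tW\le CZ+C\big(t^{-3/4}+Y^2\big)tZ+C\big(t^{-1/2}+Y+\Lambda\big)(1+Y).
\end{equation}
Add a large multiple $C_0$ of \eqref{Y} to \eqref{Z}, and then fix $\varepsilon=c_0/(2C_0)$. The function $\Phi=1+C_0Y+tZ$ satisfies
\[
\Phi'+Z+\tfrac{c_0}2tW\le C\big(\Lambda+t^{-3/4}+t^{-1/2}\Phi+\Phi^2\big)\Phi .
\]
Since $Z$ is integrable, $\liminf_{t\to0}\Phi(t)\le C(1+\|\vv_0\|_\VV^2)$. As long as $T^{1/2}\Phi\le1$, the integral of the bracket is bounded by a constant. Gronwall's lemma then gives
\[
\Phi(t)+\int_0^t(Z+sW)\dd s\le C_*(1+\|\vv_0\|_\VV^2).
\]
If $c$ is small, this bound and \eqref{life} keep $T^{1/2}\Phi$ below $1/2$ on $(0,T']$, and they improve \eqref{boot} to a bound by $1/2$. Hence $T'=T$, and \eqref{u2} follows.
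\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{limit}\textnormal{(i)}]
On bounded intervals, the energy equality and Lemma~\ref{ell} bound
\begin{gather*}
\vv^\alpha\text{ in }L^\infty(\mathbf L^2)\cap L^2(\VV),\qquad \sqrt\alpha\,\vv^\alpha\text{ in }L^\infty(\VV),\qquad \bmu^\alpha\text{ in }L^2(\cH^1),\\
\bp^\alpha\text{ in }L^\infty(\cH^1)\cap L^4(\cH^2)\cap H^1(\cH^{-1}),\qquad \ff(\bp^\alpha)\text{ in }L^2(\cL^6).
\end{gather*}
Pass to a weakly convergent diagonal subsequence. By the Aubin--Lions lemma, $\bp^\alpha\to\bp$ in $L^2(\cH^1)\cap C(\cL^2)$, and we may assume convergence almost everywhere. By Fatou's lemma the components of $\bp$ lie in $(-1,1)$ almost everywhere, and $\ff(\bp^\alpha)\rightharpoonup\ff(\bp)$.

By \eqref{skew}, the Voigt solutions satisfy \eqref{NSw} with $(\rho\vv,\zz)$ replaced by
\[
(\rho^\alpha\vv^\alpha,\zz)+2\alpha(\DD\vv^\alpha,\DD\zz).
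\]
For fixed $\zz\in\mathcal D$, this function of time is bounded in $W^{1,4/3}$, and its second term is $O(\sqrt\alpha)$. Hence $(\rho^\alpha\vv^\alpha,\zz)$ converges uniformly on bounded intervals. By density, the same holds for all $\zz$ in the $\mathbf L^2$-closure of $\VV$, and the convergence is uniform for $\zz$ in the unit ball of $\VV$, which is compact there. It follows that
\[
\int_0^T(\rho^\alpha\vv^\alpha,\vv^\alpha)\dd t\to\int_0^T(\rho\vv,\vv)\dd t .
\]
Thus $\vv^\alpha\to\vv$ in $L^2(\mathbf L^2)$ and, by interpolation, in $L^2(\mathbf H^{5/6})$. In particular, the traces converge in $L^2(L^2(\Gamma))$.

Every product in \eqref{CH} and \eqref{NSw} now contains at most one factor that converges only weakly, so the limit satisfies these equations. The uniform convergence above also gives the weak continuity of $\vv$ and its initial value. Along a further subsequence, $E_{\rm tot}(s)$ converges for $s=0$ and for almost all $s>0$; note that $\alpha\|\DD\vv^\alpha\|^2\to0$ in $L^1(0,\infty)$. Lower semicontinuity yields \eqref{EI}.
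\end{proof}

\subsection{Weak-strong uniqueness}

\begin{proposition}\label{ws}
Let $(\bar\vv,\bar\bp,\bar\bmu)$ be a weak solution that is separated on $[0,T]$ and satisfies $\bar\vv\in L^\infty(0,T;\VV)\cap H^1(0,T;\mathbf L^2)$. Then every weak solution $(\vv,\bp,\bmu)$ with the same initial data coincides with it on $[0,T]$.
\end{proposition}

\begin{proof}
If the solutions agree up to some time $t\in[0,T)$, Lemma~\ref{persist} shows that $(\vv,\bp,\bmu)$ is separated up to a later time. So it suffices to treat the case in which both are separated on $[0,T]$. We may also assume $T\le1$. Set $\zz=\vv-\bar\vv$, $\bx=\bp-\bar\bp$ and $\bpi=\bmu-\bar\bmu$.

Subtracting the integral of \eqref{chain} from \eqref{EI} gives
\[
\tfrac12(\rho\vv,\vv)\Big|_0^t+\int_0^td_{\bp}(\vv,\vv)\dd s\le\int_0^t(\bb(\vv,\bp),\bmu)\dd s .
\]
By \eqref{b2}, \eqref{N1}, mollification in time and the density of $\mathcal D$, we may test \eqref{NSw} with $\bar\vv$. Using also \eqref{skew}, we get
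\begin{align*}
(\rho\vv,\bar\vv)\Big|_0^t&=\int_0^t\Big[(\rho\vv,\bar\vv_t)+N(\jj;\bar\vv,\vv)-d_{\bp}(\vv,\bar\vv)+(\bb(\bar\vv,\bp),\bmu)\Big]\dd s,\\
\tfrac12(\rho\bar\vv,\bar\vv)\Big|_0^t&=\int_0^t\Big[(\rho\bar\vv,\bar\vv_t)+N(\jj;\bar\vv,\bar\vv)\Big]\dd s .
\end{align*}
By \eqref{skew}, $\bar\vv$ satisfies \eqref{NSs} with $\alpha=0$. We test that equation with $\zz$ and combine it with the last three relations:
\begin{align}
\tfrac12(\rho\zz,\zz)\Big|_0^t+\int_0^td_{\bp}(\zz,\zz)\dd s\le\int_0^t\Big[&(\bb(\zz,\bx),\bmu)+(\bb(\zz,\bar\bp),\bpi)-((\rho-\bar\rho)\bar\vv_t,\zz)\notag\\
&-N(\jj-\bar\jj;\bar\vv,\zz)-(d_{\bp}-d_{\bar\bp})(\bar\vv,\zz)\Big]\dd s .\label{rel}
\end{align}
Since $\jj-\bar\jj=\rho\zz+(\rho-\bar\rho)\bar\vv+\mathbf J-\bar{\mathbf J}$, the integrand on the right is at most
\[
C\big((1+\|\bmu\|_2)\|\bx\|_2+\|\bpi\|_2+\|\zz\|_\VV\big)|\zz|_*+C\|\bx\|_2\big(\|\bar\vv_t\|\,\|\zz\|+\|\zz\|_\VV\big).
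\]
Let $\cM(t)=\sup_{(0,t)}\|\bx\|_2^2+\int_0^t\|\bpi\|_2^2\dd s$. Recall that $\|\bmu\|_2$ and $\|\bar\vv_t\|$ are square integrable. The inequalities of Cauchy--Schwarz and Young turn \eqref{rel} into
\begin{equation}\label{rel2}
\|\zz(t)\|^2+\int_0^t\|\zz\|_\VV^2\dd s\le C\Big(\|\zz(0)\|^2+\cM(t)+\int_0^t\|\zz\|^2\dd s\Big).
\end{equation}
The pair $(\bx,\bpi)$ satisfies \eqref{linsys} with $\bpi_0=0$ and $\mathbf h=-\bb(\zz,\bar\bp)$. By Lemma~\ref{lin} with $\gamma=0$ and by \eqref{b1},
\begin{equation}\label{rel3}
\cM(t)\le C\int_0^t\|\zz\|_{\mathbf H^{5/6}}^2\dd s\le\varepsilon\int_0^t\|\zz\|_\VV^2\dd s+C_\varepsilon\int_0^t\|\zz\|^2\dd s .
\end{equation}
As $\zz(0)=0$, Gronwall's lemma gives $\zz=0$, and then $\cM=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}\textnormal{(ii)}]
Choose $T_0$ satisfying \eqref{life}. The weak solution from part (i) inherits \eqref{pers}, \eqref{u1} and \eqref{u2}. It is therefore regular on compact subintervals of $(0,T_0]$, and Proposition~\ref{ws} gives uniqueness.

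For the rate, repeat the proof of Proposition~\ref{ws} with the Voigt solution as $(\vv,\bp,\bmu)$ and the limit as $(\bar\vv,\bar\bp,\bar\bmu)$. Now $\|\zz(0)\|^2\le\alpha$, and the right-hand side of \eqref{rel} contains the additional term
\[
-2\alpha\int_0^t(\DD\vv^\alpha_t,\DD\zz)\dd s\le\varepsilon\int_0^t\|\zz\|_\VV^2\dd s+C_\varepsilon\alpha\int_0^t\alpha\|\DD\vv_t^\alpha\|^2\dd s .
\]
The last integral is bounded by \eqref{u2}. So \eqref{rel2} holds with $C\alpha$ added on the right, and the claim follows from \eqref{rel3} and Gronwall's lemma.
\end{proof}

\section{Regularity of Weak Solutions}\label{proof}

Let $(\vv,\bp,\bmu)$ be a weak solution. For almost every $t_0$, the pair $(\vv(t_0),\bp(t_0))$ is admissible and the solution restarted at $t_0$ is again a weak solution. We consider only such times. The proof of Theorem~\ref{limit}(ii) shows the following:
\begin{equation}\label{restart}
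\begin{minipage}{0.85\textwidth}
If the data at $t_0$ satisfy the hypotheses of Proposition~\ref{unif} for some $R$, $\delta$ and $T$, then $(t_0,t_0+T)\subset\mathcal R$, and $\|\bp\|_{\cL^\infty}\le1-\delta$ on this interval.
\end{minipage}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}\textnormal{(ii)}]
The set $\mathcal O$ is covered by the interiors of countably many compact intervals $I$ on which the solution is separated. On such an interval, $R$ and $\delta$ can be chosen uniformly, and
\[
Q:=1+\|\vv\|_\VV^2+\|\bmu\|_2^2\in L^1(I).
\]
For almost all $t_0\in I$ we have $\bmu(t_0)\in D(\cA_L)$, and hence $k_T(\bmu(t_0))\le T^{1/2}\|\bmu(t_0)\|_2^2$. So \eqref{life} holds with $T=c^2Q(t_0)^{-2}$.

Let $t_*\notin\mathcal R$ lie in the interior of $I$. By \eqref{restart}, $Q(t_0)\ge c(t_*-t_0)^{-1/2}$ for almost all $t_0<t_*$ in $I$. Consequently,
\[
h^{-1/2}\int_{t_*-h}^{t_*}Q\dd t\ge2c\qquad\text{for all small }h>0 .
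\]
For an integrable function $Q$, the set of such points $t_*$ has zero $\frac12$-dimensional Hausdorff measure \cite[Section~2.4.3]{EG}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textnormal{(iii)}]
We use the times of small dissipation, as in \cite{GP}. There are $\varepsilon_0,\delta_*>0$ such that
\begin{equation}\label{good}
|\bmu(t)|_L\le\varepsilon_0\quad\text{implies}\quad\|\bp(t)\|_{\cL^\infty}\le1-2\delta_* .
\end{equation}
Otherwise there would be times $t_n$ with $|\bmu(t_n)|_L\to0$ and $\|\bp(t_n)\|_{\cL^\infty}\to1$. By \eqref{ellest}, along a subsequence, $\bp(t_n)$ converges uniformly and weakly in $\cH^2$ to some $\bp_\infty$, the functions $\ff(\bp(t_n))$ are bounded in $\cL^6$, and $\bmu(t_n)$ converges to a constant pair $\bmu_\infty$. Then $\cA_K\bp_\infty+\ff(\bp_\infty)=\bmu_\infty$, and Lemma~\ref{ell} gives $\|\bp_\infty\|_{\cL^\infty}<1$, a contradiction.

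Call $t_0$ \emph{good} if $\|\vv(t_0)\|_\VV\le1$ and $|\bmu(t_0)|_L\le\varepsilon_0$. At good times $\|\bp\|_2$ is uniformly bounded. Taking $\bz=\Pi\bmu(t_0)$ in \eqref{kT} gives $k_T(\bmu(t_0))\le C(\varepsilon_0^2+T^{1/2})$. After decreasing $\varepsilon_0$, we can therefore apply \eqref{restart} at all good times with the same $T>0$ and with $\delta=\delta_*$. By \eqref{EI}, the times that are not good form a set of finite measure. Hence, for all large $t$, the interval $(t-T,t)$ contains a good time, and the assertion follows.
\end{proof}

\appendix
\section{The Convective Cahn--Hilliard System near Separated States}\label{app}

This appendix is independent of Sections~\ref{frac}--\ref{proof}, apart from the notation \eqref{kT}. We first consider the linear system
\begin{equation}\label{linsys}
\bx_t+\bb(\vv,\bx)+\cA_L\bpi=\mathbf h,\qquad \bpi=\bpi_0+\cA_K\bx+\qq\bx,\qquad \bx(0)=0,
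\end{equation}
where $\bpi_0$ does not depend on time.

\begin{lemma}\label{lin}
Let $T\le1$ and $\gamma\in\{0,1/2\}$. Assume that
\[
\sup_{(0,T)}\big(\|\qq\|_1+\|\qq\|_{\cL^\infty}\big)+\int_0^T\big(\|\vv\|_\VV^2+\|\qq_t\|_{-2}^2\big)\dd t\le\Theta .
\]
Let $\bx\in L^\infty(D(\cA_K))\cap H^1(\cL^2)$ and $\bpi\in L^2(D(\cA_L))$ solve \eqref{linsys}. Then
\[
\sup_{(0,T)}t^{-\gamma}\|\bx\|_2^2+\int_0^Tt^{-\gamma}\big(\|\bpi\|_2^2+\|\bx_t\|^2\big)\dd t\le C(\Theta)\Big(k+\int_0^Tt^{-\gamma}\|\mathbf h\|^2\dd t\Big),
\]
where $k=\|\bpi_0\|^2$ if $\gamma=0$ and $k=k_T(\bpi_0)$ if $\gamma=1/2$.
\end{lemma}

\begin{proof}
Let $\cA=1+\cA_K$ and $\cB=(1+\cA_L)\cA$. Equip $\cH^{-1}$ with the inner product $\langle\cdot,(1+\cA_L)^{-1}\cdot\rangle$. Then $\cB$ is the positive self-adjoint operator on $\cH^{-1}$ given by the form $\langle\cA\cdot,\cdot\rangle$ on $\cH^1$. The spaces $X_s=D(\cB^s)$ satisfy $X_{1/2}=\cH^1$ and $X_1=\cA^{-1}\cH^1$. By interpolation,
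\[
X_{1/4}=\cL^2,\qquad X_{3/4}=\cA^{-1}\cL^2,\qquad X_{5/4}=\cA^{-1}D(\cA_L).
\]
The function $y=\cA^{-1}\bpi$ solves
\begin{equation}\label{yeq}
y_t+\cB y=\mathbf g:=\mathbf h-\bb(\vv,\bx)+\bpi+\cA^{-1}\big((\qq-1)\bx_t+\qq_t\bx\big),\qquad y(0)=\cA^{-1}\bpi_0 .
\end{equation}
By duality, and because $\cH^2$ is an algebra, the norm of the last term of $\mathbf g$ is at most $C(\|\bx_t\|_{-1}+\|\qq_t\|_{-2}\|\bx\|_2)$. Estimating $\|\bx_t\|_{-1}$ from \eqref{linsys} gives
\begin{equation}\label{gest}
\|\mathbf g\|^2\le C\big(\|\mathbf h\|^2+\|\bpi\|_1^2+w\|\bx\|_2^2\big),\qquad w:=1+\|\vv\|_\VV^2+\|\qq_t\|_{-2}^2 .
\end{equation}

Expand \eqref{yeq} in eigenfunctions of $\cB$. Since the weight $t^{-\gamma}$ is nonincreasing, convolution with $\lambda e^{-\lambda t}$ on $(0,T)$ has norm at most one in $L^2(t^{-\gamma}\mathrm dt)$. Moreover, $\int_0^\infty t^{-\gamma}\lambda^2e^{-2\lambda t}\dd t=C\lambda^{1+\gamma}$. For $\gamma=1/2$ we split $\bpi_0$ as in \eqref{kT}. This yields, for $t\le T$,
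\begin{equation}\label{mr}
\sup_{(0,t)}s^{-\gamma}\|\bpi-\bpi_0\|^2+\int_0^ts^{-\gamma}\|\bpi\|_2^2\dd s\le C\Big(k+\int_0^ts^{-\gamma}\|\mathbf g\|^2\dd s\Big).
\end{equation}

Let $\cM(t)$ be the left-hand side of the assertion, with $t$ in place of $T$. From \eqref{linsys},
\[
\|\bx\|_2\le C(\|\bpi-\bpi_0\|+\|\bx\|),\qquad \|\bx_t\|^2\le C\big(\|\bpi\|_2^2+\|\mathbf h\|^2+w\|\bx\|_2^2\big).
\]
The lower-order terms satisfy
\[
s^{-\gamma}\|\bx(s)\|^2\le2\int_0^s\tau^{-\gamma}\|\bx\|\|\bx_t\|\dd\tau,\qquad
\|\bpi\|_1^2\le\varepsilon\|\bpi\|_2^2+C_\varepsilon\big(\|\bpi_0\|^2+\|\bx\|_2^2\big).
\]
Combining these estimates with \eqref{gest} and \eqref{mr}, and absorbing the small terms, we get
\[
\cM(t)\le C\Big(k+\int_0^ts^{-\gamma}\|\mathbf h\|^2\dd s+\int_0^tw\cM\dd s\Big).
\]
Gronwall's lemma concludes the proof. To ensure that $\cM$ is finite, one first runs the argument with the weight $(t+\epsilon)^{-\gamma}$ and then lets $\epsilon\downarrow0$.
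\end{proof}

\begin{remark}\label{qrem}
In all applications, $\qq=\int_0^1\ff'(s\bp+(1-s)\tilde\bp)\dd s$, where $\tilde\bp$ is the initial datum, another solution, or a time dilate of $\bp$. On the relevant range, $\ff'$, $\ff''$ and $\ff'''$ are bounded. Thus
\[
\|\qq\|_1+\|\qq\|_{\cL^\infty}\le C(1+\|\bp\|_1+\|\tilde\bp\|_1),\qquad
\|\qq_t\|_{-2}\le C(1+\|\bp\|_1+\|\tilde\bp\|_1)\big(\|\bp_t\|_{-1}+\|\tilde\bp_t\|_{-1}\big).
\]
So $\Theta$ is controlled by the energy estimate alone.
\end{remark}

\begin{lemma}[Persistence of separation]\label{persist}
For $R\ge1$ and $\delta\in(0,1/2)$ there are $T_1\in(0,1]$ and $C$ with the following property. Let $\int_0^1\|\vv\|_\VV^2\dd t\le R$, and let $(\bp,\bmu)$ solve \eqref{CH} on $(0,1)$ in the class of Definition~\ref{weak}. Suppose that $\bp(0)=\bp_0\in D(\cA_K)$, $\|\bp_0\|_2\le R$ and $\|\bp_0\|_{\cL^\infty}\le1-2\delta$. Then the solution is separated on $[0,T_1]$, and
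\begin{equation}\label{pers}
\sup_{[0,T_1]}\|\bp\|_{\cL^\infty}\le1-\delta,\qquad
\sup_{[0,T_1]}\|\bp\|_2^2+\int_0^{T_1}\big(\|\bmu\|_2^2+\|\bp_t\|^2\big)\dd t\le C .
\end{equation}
\end{lemma}

\begin{proof}
Modify $F$ and $G$ outside $[-1+\delta,1-\delta]$ so that they become $C^4$ functions on $\mathbb R$ that are quadratic and convex near infinity. First let $\vv$ be a step function with values in $\mathcal D$. The Galerkin method gives a solution $(\hat\bp,\hat\bmu)$ of the modified problem. Since $|(\bb(\vv,\hat\bp),\hat\bmu)|\le C\|\vv\|_\VV\|\hat\bp\|_1|\hat\bmu|_L$, the energy estimate bounds $\hat\bp$ in $L^\infty(\cH^1)\cap H^1(\cH^{-1})$ and $\hat\bmu$ in $L^2(\cH^1)$, in terms of $R$ and $\delta$.

The function $y=\cA^{-1}\hat\bmu$ satisfies $y(0)\in X_{3/4}$ and
\[
y_t+\cB y=-\bb(\vv,\hat\bp)+\hat\bmu+\cA^{-1}\big((\ff'(\hat\bp)-1)\hat\bp_t\big)\in L^2(\cL^2).
\]
Hence $y\in L^\infty(X_{3/4})\cap L^2(X_{5/4})$. So Lemma~\ref{lin} applies with $\gamma=0$, $\bx=\hat\bp-\bp_0$, $\bpi=\hat\bmu$ and $\mathbf h=-\bb(\vv,\bp_0)$. It gives the second bound in \eqref{pers} for $(\hat\bp,\hat\bmu)$ on $[0,1]$. By approximation and compactness, a solution with this bound exists for general $\vv$. Interpolation then yields
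\[
\|\hat\bp(t)-\bp_0\|_{\cL^\infty}\le C\|\hat\bp(t)-\bp_0\|^{1/4}\|\hat\bp(t)-\bp_0\|_2^{3/4}\le Ct^{1/8}.
\]
Choose $T_1$ with $CT_1^{1/8}\le\delta$. On $[0,T_1]$, the pair $(\hat\bp,\hat\bmu)$ solves the unmodified problem.

Finally, let $\bx=\bp-\hat\bp$, so that $\Pi\bx=0$. Test the difference of the equations with $\cA_L^{-1}\bx$ and use the monotonicity of $f_0$ and $g_0$:
\[
\frac12\ddt|\cA_L^{-1}\bx|_L^2+|\bx|_K^2\le C\|\bx\|^2+C\|\vv\|_\VV\|\bx\|_1|\cA_L^{-1}\bx|_L .
\]
Since $\|\bx\|^2\le C\|\bx\|_1|\cA_L^{-1}\bx|_L$, Gronwall's lemma gives $\bx=0$ on $[0,T_1]$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ab} H.~Abels, On a diffuse interface model for two-phase flows of viscous, incompressible fluids with matched densities, Arch. Ration. Mech. Anal. 194 (2009), 463--506.

\bibitem{ADG} H.~Abels, D.~Depner and H.~Garcke, Existence of weak solutions for a diffuse interface model for two-phase flows of incompressible fluids with different densities, J. Math. Fluid Mech. 15 (2013), 453--480.

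\bibitem{AGiG} H.~Abels, H.~Garcke and A.~Giorgini, Global regularity and asymptotic stabilization for the incompressible Navier--Stokes--Cahn--Hilliard model with unmatched densities, Math. Ann. 389 (2024), 1267--1321.

\bibitem{AGG} H.~Abels, H.~Garcke and G.~Gr\"un, Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities, Math. Models Methods Appl. Sci. 22 (2012), 1150013.

\bibitem{Br} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{GGW} C.~G.~Gal, M.~Grasselli and H.~Wu, Global weak solutions to a diffuse interface model for incompressible two-phase flows with moving contact lines and different densities, Arch. Ration. Mech. Anal. 234 (2019), 1--56.

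\bibitem{Gi} A.~Giorgini, Existence and stability of strong solutions to the Abels--Garcke--Gr\"un model in three dimensions, Interfaces Free Bound. 24 (2022), 565--608.

\bibitem{GK} A.~Giorgini and P.~Knopf, Two-phase flows with bulk-surface interaction: thermodynamically consistent Navier--Stokes--Cahn--Hilliard models with dynamic boundary conditions, J. Math. Fluid Mech. 25 (2023), Paper No.~65.

\bibitem{GP} M.~Grasselli and A.~Poiatti, Convergence to equilibrium of weak solutions to the Cahn--Hilliard equation with non-degenerate mobility and singular potential, arXiv:2510.17296.

\bibitem{He} J.~G.~Heywood, The Navier--Stokes equations: on the existence, regularity and decay of solutions, Indiana Univ. Math. J. 29 (1980), 639--681.

\bibitem{KL} P.~Knopf and C.~Liu, On second-order and fourth-order elliptic systems consisting of bulk and surface PDEs: well-posedness, regularity theory and eigenvalue problems, Interfaces Free Bound. 23 (2021), 507--533.

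\bibitem{KLW} P.~Knopf, M.~Lv and H.~Wu, Global quasi-strong solutions to the Voigt regularization of a diffuse interface model for incompressible two-phase flows with bulk-surface interaction, arXiv:2608.25578.

\bibitem{KS2} P.~Knopf and J.~Stange, Strong well-posedness and separation properties for a bulk-surface convective Cahn--Hilliard system with singular potentials, arXiv:2407.14089.

\bibitem{KS} P.~Knopf and J.~Stange, A thermodynamically consistent model for bulk-surface viscous fluid mixtures: model derivation and mathematical analysis, arXiv:2509.11925.

\bibitem{Le} J.~Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, Acta Math. 63 (1934), 193--248.

\bibitem{MZ} A.~Miranville and S.~Zelik, Robust exponential attractors for Cahn--Hilliard type equations with singular potentials, Math. Methods Appl. Sci. 27 (2004), 545--582.

\bibitem{QWS} T.~Qian, X.-P.~Wang and P.~Sheng, A variational approach to moving contact line hydrodynamics, J. Fluid Mech. 564 (2006), 333--360.

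\bibitem{Sa} G.~Savar\'e, Weak solutions and maximal regularity for abstract evolution inequalities, Adv. Math. Sci. Appl. 6 (1996), 377--418.

\bibitem{Sch} V.~Scheffer, Turbulence and Hausdorff dimension, in: \emph{Turbulence and Navier--Stokes Equations}, Lecture Notes in Math. 565, Springer, 1976, 174--183.

\bibitem{Si} J.~Simon, Sobolev, Besov and Nikolskii fractional spaces: imbeddings and comparisons for vector valued spaces on an interval, Ann. Mat. Pura Appl. 157 (1990), 117--148.

\end{thebibliography}

\end{document}
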